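\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{A parametric closing lemma for Reeb flows in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\supp}{\op{supp}}
\newcommand{\Gap}{\op{Gap}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Irie proved that a $C^\infty$-generic contact form on a closed three-manifold has dense periodic Reeb orbits. We show that the exceptional forms have infinite codimension in the topological sense: in a generic continuous family of smooth contact forms, over any compact metrizable parameter space, {\em every\/} member has dense periodic orbits. In particular, the forms with dense periodic orbits and a given kernel make up a weakly contractible space. The main step is a closing lemma in which the new orbit only grazes the support of the perturbation. Its proof uses spectral gaps, together with cobordism maps on embedded contact homology in short action windows.
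\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Closing lemmas in families}

Fix a closed connected three-manifold $Y$ and a contact form $\lambda_0$ on it, with kernel $\xi$. A {\em Reeb orbit\/} of a contact form $\lambda$ will always mean a periodic orbit of its Reeb vector field. The {\em action\/} of a Reeb orbit $\gamma$ is its period $\mc{A}(\gamma)=\int_\gamma\lambda$. We give $\mc{F}=C^\infty(Y;\R)$ the $C^\infty$ topology, and we identify $u\in\mc{F}$ with the contact form $e^u\lambda_0$. Let $\mc{D}\subset\mc{F}$ be the set of forms whose Reeb orbits have dense union in $Y$.

Irie's closing lemma \cite{irie} implies that $\mc{D}$ is residual. This leaves open what happens in families: can a path of contact forms be forced to leave $\mc{D}$? Such behavior is familiar in other settings. Among orientation-preserving circle diffeomorphisms, those with a periodic point contain an open dense set, yet every path along which the rotation number changes contains a map with no periodic point. The proof of Irie's lemma detects a perturbation through a single real number, the change in contact volume. It therefore does not exclude that the complement of $\mc{D}$ contains a hypersurface.

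We show that there is no obstruction of this kind, in any number of parameters. If $P$ is a compact metrizable space, give the space $C(P,\mc{F})$ of continuous maps the topology of uniform convergence. It is completely metrizable.

\begin{theorem}[parametric closing lemma, proved in \S\ref{sec:proofmain}]
\label{thm:main}
Let $P$ be a compact metrizable space, let $Q\subset P$ be closed (possibly empty), and let $F_0\in C(P,\mc{F})$. Among the maps $F\in C(P,\mc{F})$ which agree with $F_0$ on $Q$, a residual set has the following property: for every $p\in P\setminus Q$, the Reeb orbits of $e^{F(p)}\lambda_0$ are dense in $Y$.
\end{theorem}

When $P$ is a point this is Irie's theorem. To our knowledge it is new already for $P=[0,1]$. The next two corollaries, proved in \S\ref{sec:proofmain}, express in different ways that the complement of $\mc{D}$ has infinite codimension.

\begin{corollary}
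\label{cor:homotopy}
For every open set $\mc{O}\subset\mc{F}$, the inclusion $\mc{D}\cap\mc{O}\to\mc{O}$ is a weak homotopy equivalence. In particular $\mc{D}$ is path connected and weakly contractible.
\end{corollary}

\begin{corollary}
\label{cor:constraints}
Let $\mc{O}\subset\mc{F}$ be open, and let $\Theta:\mc{O}\to\R^k$ be a $C^1$ map with everywhere surjective differential. Then in every level set of $\Theta$, a generic contact form has dense Reeb orbits.
\end{corollary}

\begin{example}
Consider the boundaries of the ellipsoids $E(1,a)\subset\R^4$ for $a\in[1,2]$. Whenever $a$ is irrational there are just two simple closed characteristics. By Theorem~\ref{thm:main}, after an arbitrarily small perturbation of this path, fixing its endpoints, every member is a smooth strictly convex hypersurface with dense closed characteristics.
\end{example}

\begin{remark}
The perturbations in Theorem~\ref{thm:main} are small in $C^\infty(Y)$, uniformly in $p$, but they are only continuous in $p$. We do not know whether a smooth family admits such a perturbation whose derivatives in $p$ are also small.
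\end{remark}

\subsection{Grazing orbits}

Theorem~\ref{thm:main} rests on a closing lemma which controls where the new orbit goes. Two quantities enter its statement.

Given a contact form $\lambda$ and a smooth function $f:Y\to[0,\infty)$, let
\[
M_f=\{(r,y)\in\R\times Y\mid 0<r<f(y)\},
\]
with the symplectic form $d(e^r\lambda)$. Its Gromov width $c_{\op{Gr}}(M_f)$ is positive unless $f\equiv0$.

Next, each nonzero class $\sigma$ in the embedded contact homology $ECH(Y,\xi)$ has a spectral invariant $c_\sigma(\lambda)$, and there is an endomorphism $U$ of $ECH(Y,\xi)$; see \S\ref{sec:ech}. Following \cite[\S6.5]{altspec}, we consider the {\em spectral gap\/}
\[
\Gap^L(\lambda)=\inf\{c_\sigma(\lambda)-c_{U\sigma}(\lambda)\mid U\sigma\neq0,\; c_\sigma(\lambda)<L\}.
\]
It tends to zero as $L\to\infty$, by Lemma~\ref{lem:gap} below.

\begin{theorem}[grazing closing lemma, proved in \S\ref{sec:grazing}]
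\label{thm:grazing}
Let $\lambda$ be a contact form with kernel $\xi$, let $h:Y\to[0,\infty)$ be smooth, and write $\lambda_\tau=e^{\tau h}\lambda$. Suppose that no Reeb orbit of $\lambda$ with action $\le L$ meets $\supp h$, and that
\[
\Gap^L(\lambda)<c_{\op{Gr}}(M_{h/2}).
\]
Then for some $\tau\in[1/2,1]$, the form $\lambda_\tau$ has a Reeb orbit $\gamma$ of action $\le L$ which meets $\supp h$ and satisfies
\begin{equation}
\label{eqn:grazing}
\int_\gamma h\,\lambda_\tau\le 2\Gap^L(\lambda).
\end{equation}
\end{theorem}

The new content is \eqref{eqn:grazing}. If $\lambda$ has no Reeb orbit at all through $\supp h$, then we can take $L$ as large as we like. The orbit $\gamma$ then avoids any prescribed compact set $K\subset\{h>0\}$. So it survives all further changes of the contact form inside $K$, and these are available for dealing with further parameters.

\begin{example}
Let $Y$ be the boundary of an irrational ellipsoid, and let $h$ be a torus-invariant bump function vanishing near the two simple Reeb orbits. In the moment plane, the perturbation bends a line segment into a curve which leaves the line tangentially at the two ends of $\supp h$. Grazing orbits arise from rational slopes just inside these ends.
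\end{example}

Here is the idea of the proof. The Reeb orbits of $\lambda$ with action at most $L$ are unaffected by the perturbation. A small spectral gap gives a short action window $[a,b)$ in which $U$ acts nontrivially. A ball embedded in $M_{h/2}$ then prevents the cobordism map from $\lambda_\tau$ to $\lambda$ from being surjective in this window. We show that the action level at which surjectivity first fails is the action of a {\em new\/} orbit set, and is monotone in $\tau$. Since this level is trapped in $[a,b)$, its derivative is small somewhere. That derivative is the integral of $h$ over the orbit set.

\subsection{Relation with other work}

{\bf Closing lemmas.\/} Irie's theorem \cite{irie} uses the volume property of ECH \cite{vc}; see \cite{iriesurvey,survey} for surveys of later developments. Irie also proved generic equidistribution \cite{irieequi}, by differentiating spectral invariants in finite-dimensional families. The comparison of a spectral gap with the Gromov width of the region swept out by a perturbation is due to Edtmair and Hutchings \cite{eh} for surface maps, and to Hutchings \cite{altspec} for Reeb flows. It yields orbits with action bounds, but without the control \eqref{eqn:grazing}. The Ball property in Proposition~\ref{prop:windows} is a version of this comparison for action windows.

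{\bf Other ingredients.\/} Hutchings and Taubes used the triangularity of ECH cobordism maps on orbits in a product region to prove the chord conjecture \cite{cc1}. Differentiating a monotone function to select a good parameter is the method of Struwe \cite{struwe}. Holomorphic curves of small action were used to find proper closed invariant sets by Fish and Hofer \cite{fh} and by Cristofaro-Gardiner and Prasad \cite{cgp}. Grazing orbits can be viewed as periodic counterparts of those sets. In the terminology of Toru\'nczyk \cite{torunczyk}, Corollary~\ref{cor:homotopy} says that $\mc{F}\setminus\mc{D}$ is locally homotopy negligible.

\subsection{Outline of the rest of the paper}

In \S\ref{sec:prelim} we state the results on ECH that we use, which depend on Seiberg-Witten theory, and we prove three preliminary lemmas. In \S\ref{sec:windows} we construct cobordism maps in action windows. In \S\ref{sec:grazing} we prove Theorem~\ref{thm:grazing}. In \S\ref{sec:families} we deduce Theorem~\ref{thm:main} by induction on the dimension of the parameter space.

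\section{Preliminaries}
\label{sec:prelim}

\subsection{Filtered ECH and spectral gaps}
\label{sec:ech}

We refer to \cite{bn} for the following material. All coefficients are in $\Z/2$.

Let $\lambda$ be a nondegenerate contact form on a closed three-manifold $N$, possibly disconnected. An {\em orbit set\/} is a finite set of simple Reeb orbits with positive integer multiplicities. Its action $\mc{A}_\lambda$ is the sum of their actions, counted with multiplicity. It is a {\em generator\/} if each hyperbolic orbit has multiplicity one. The generators, including the empty set $\emptyset$, form a basis of a chain complex $ECC(N,\lambda)$. The differential $\partial$ depends on a generic complex structure $j$ on the contact planes. Each component of $N$, with a generic base point, also determines a chain map $U$, and $U\emptyset=0$.

Neither $\partial$ nor $U$ increases action. The generators of action $<L$ span a finite-dimensional subcomplex $ECC^L(N,\lambda)$, with homology $ECH^L(N,\lambda)$. Multiplying $\lambda$ by a positive constant, with $j$ fixed, only rescales the actions. The complex of a disjoint union is the tensor product of the complexes of its components, and each $U$ map acts on the corresponding factor.

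The homology of $ECC(Y,\lambda)$, with its $U$ map, depends only on $\xi$. For $0\neq\sigma\in ECH(Y,\xi)$, let $c_\sigma(\lambda)$ be the infimum of $L$ such that $\sigma$ is represented in $ECC^L(Y,\lambda)$. This extends $C^0$-continuously to degenerate forms. It satisfies $0\le c_{U\sigma}\le c_\sigma$ when $U\sigma\ne0$, and $c_\sigma(e^u\lambda)\le e^{\max u}c_\sigma(\lambda)$; see \cite[\S2]{two}. By \cite[Cor.\ 2.2]{two}, there are nonzero classes $\sigma_1,\sigma_2,\ldots$ with
\begin{equation}
\label{eqn:sequence}
U\sigma_{k+1}=\sigma_k,\qquad \lim_{k\to\infty}c_{\sigma_k}(\lambda_0)/k=0.
\end{equation}

\begin{lemma}
\label{lem:gap}
For each $C$, we have $\Gap^L(e^u\lambda_0)\to0$ as $L\to\infty$, uniformly over all $u\in\mc{F}$ with $|u|\le C$.
\end{lemma}

\begin{proof}
Let $L_k=e^Cc_{\sigma_{k+1}}(\lambda_0)$. The numbers $c_{\sigma_i}(e^u\lambda_0)$ for $1\le i\le k+1$ form a nondecreasing sequence in $[0,L_k]$. Hence $\Gap^L(e^u\lambda_0)\le L_k/k$ for $L>L_k$. Now apply \eqref{eqn:sequence}.
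\end{proof}

We will also use an auxiliary contact manifold. There is a closed connected three-manifold $Y'$, with a nondegenerate contact form $\lambda'$, whose shortest Reeb orbit $w$ satisfies
\begin{equation}
\label{eqn:killer}
\partial w=\emptyset.
\end{equation}
Such a form exists for any overtwisted contact structure, by Eliashberg's appendix to \cite{yau}; see \cite[\S1.4]{bn}. We fix $(Y',\lambda')$, scaled so that $\mc{A}(w)=1$.

\subsection{Cobordism maps}

An {\em exact cobordism\/} from $(N_+,\lambda_+)$ to $(N_-,\lambda_-)$ is a compact symplectic four-manifold $(X,d\Lambda)$ with $\partial X=N_+-N_-$ and $\Lambda|_{N_\pm}=\lambda_\pm$. We complete it by attaching symplectization ends. An almost complex structure $J$ on the completion is {\em admissible\/} if it is $d\Lambda$-compatible on $X$, and on the ends agrees with the $\R$-invariant structures used to define the two chain complexes.

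A {\em product region\/} is a subset $[r_-,r_+]\times Z$ running from $N_-$ to $N_+$, with $Z$ an open three-manifold, on which the following hold. First, $\Lambda=e^r\nu$ for a contact form $\nu$ on $Z$. Second, $J$ preserves $\ker\nu$ and is independent of $r$ there. Third, $J\partial_r$ is a positive function of $r$ times the Reeb vector field of $\nu$. Each simple Reeb orbit in $Z$ then determines a holomorphic {\em product cylinder\/} in the completion.

\begin{theorem}[Hutchings--Taubes, Hutchings]
\label{thm:cob}
An exact cobordism $X$ between closed, possibly disconnected, nondegenerate contact three-manifolds induces maps
\[
\Phi^L(X):ECH^L(N_+,\lambda_+)\longrightarrow ECH^L(N_-,\lambda_-)
\]
which do not depend on the choice of $\Lambda$ for the given symplectic form, and have the following properties.
\begin{description}
\item{(Composition)} Gluing cobordisms along a nondegenerate contact manifold composes the maps.
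\item{(Holomorphic Curves)} For any admissible $J$, the map $\Phi^L(X)$ is induced by a chain map with the following coefficients. The coefficient from $\alpha$ to $\beta$ is $0$ if there is no broken $J$-holomorphic curve from $\alpha$ to $\beta$. It is $1$ if the only such broken curve is a union of covers of product cylinders.
\item{($U$ Maps)} If $U_\pm$ belong to components of $N_\pm$ lying in the same component of $X$, then $\Phi^L(X)\,U_+=U_-\,\Phi^L(X)$.
\end{description}
\end{theorem}

Apart from the last property, this is \cite[Thm.\ 1.9]{cc2}, with the remark after it on disconnected manifolds. The last property is from \cite[Thm.\ 2.3]{qech}, in the filtered form stated in \cite[\S1.4]{bn}. Those sources allow weakly exact cobordisms, and for that reason restrict to nullhomologous orbit sets. For exact cobordisms the same argument applies in each homology class; compare \cite[\S3.1]{vc}. If $c_1(\xi)$ is torsion, then Theorem~\ref{thm:main} needs only nullhomologous orbit sets.

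By Stokes's theorem, a broken curve does not increase action. For the region between two graphs in a symplectization we need a sharper statement.

\begin{lemma}
\label{lem:J}
Let $\mu_-$ and $\mu_+=e^{f+s}\mu_-$ be nondegenerate contact forms on $Y$, where $f\ge0$ is a function and $s>0$ is a constant. Let $j$ be generic for both. Then the exact cobordism $\{0\le r\le f+s\}\subset(\R\times Y,e^r\mu_-)$ has an admissible $J$, given by $j$ on both ends, with the following properties.
\begin{description}
\item{(a)} If there is a broken curve from $\alpha$ to $\beta$, then $\mc{A}_{e^f\mu_-}(\alpha)\ge\mc{A}_{\mu_-}(\beta)$.
\item{(b)} There is a product region over $Y\setminus\supp f$. If $\alpha$ is disjoint from $\supp f$ and equality holds in (a), then $\beta=\alpha$ and the broken curve is a union of covers of product cylinders.
\end{description}
\end{lemma}

\begin{proof}
Let $\kappa:[0,1]\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. The substitution $r=st+\kappa(t)f$ identifies the cobordism with $[0,1]\times Y$, and the Liouville form with $e^{st}\nu_t$, where $\nu_t=e^{\kappa(t)f}\mu_-$. The symplectic form is
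\[
e^{st}\big((s+\kappa'f)\,dt\wedge\nu_t+d_Y\nu_t\big).
\]
Let $R_t$ be the Reeb vector field of $\nu_t$. Define $J|_\xi=j$ and $J\partial_t=m(t)R_t$, where $m>0$ equals $s$ near $t=0$ and $se^{-s}$ near $t=1$. The splitting $\op{span}(\partial_t,R_t)\oplus\xi$ is symplectically orthogonal, so $J$ is compatible. It extends to an admissible structure, and $[0,1]\times(Y\setminus\supp f)$ is a product region.

Extend $\nu_t$ over the ends so that it is independent of $t$ there. The exact form
\[
d(\nu_t)=\kappa'f\,dt\wedge\nu_t+d_Y\nu_t
\]
is nonnegative on complex lines. Integrating it over the levels of a broken curve gives (a).

If equality holds, then every level is tangent to the span of the $\R$ direction and the Reeb direction. So there are no nontrivial symplectization levels. By exactness, each component of the remaining level has a positive end, at some orbit $\gamma$ of $\alpha$. If $\gamma$ avoids $\supp f$, then the tangency condition makes this end lie in the product cylinder over $\gamma$. By unique continuation the component covers that cylinder.
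\end{proof}

\subsection{Generic paths}

\begin{lemma}
\label{lem:generic}
Let $\lambda$ be nondegenerate and let $h\ge0$ be smooth. There are arbitrarily $C^\infty$-small functions $k$ such that $e^{\tau e^kh}\lambda$ is nondegenerate for almost every $\tau\in[0,1]$.
\end{lemma}

\begin{proof}
First consider orbits contained in $\{h=0\}$. Since $dh$ also vanishes there, these are among the countably many orbits of $\lambda$. For fixed $k$, the linearized return map of such an orbit depends analytically on $\tau$, and at $\tau=0$ no root of unity is an eigenvalue. So these orbits and their covers are nondegenerate for all but countably many $\tau$.

For the other orbits we use the usual transversality argument. Choose a dense sequence $k_i$ in $\mc{F}$. Put $k=\sum_i\epsilon_ix_ik_i$, where the $x_i$ are independent and uniformly distributed in $(-1,1)$, and the $\epsilon_i>0$ are so small that the sum always converges to a small smooth function. Fix $\tau>0$.

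Suppose that for some $x$ a simple orbit $\gamma$ meets $\{h>0\}$. Near a point of $\gamma$ where $h>0$, variations of $k$ give arbitrary variations of the conformal factor. These give arbitrary variations of the $1$-jet of the area-preserving local return map $P_x$. Finitely many of the coordinates $x_i$ therefore suffice to make
\[
(x,z)\longmapsto(P_x(z)-z,\;dP_x(z))\in\R^2\times\op{SL}_2(\R)
\]
a submersion near $(x,\gamma)$. Here $z$ is a Darboux coordinate on a transverse disk. The condition that $z$ is fixed and that $dP_x(z)$ has a root of unity as an eigenvalue has codimension at least three, while $z$ has dimension two. So it holds only for a null set of $x$. Countably many such neighborhoods cover all pairs $(x,\gamma)$. The lemma follows by applying Fubini's theorem to $(\tau,x)$.
\end{proof}

\section{ECH in action windows}
\label{sec:windows}

Throughout this section, $\lambda$ is a contact form with kernel $\xi$, the function $h\ge0$ is smooth, and $\lambda_\tau=e^{\tau h}\lambda$. Let $T\subset[0,1]$ be a countable set containing $0$, such that $\lambda_\tau$ is nondegenerate for every $\tau\in T$. Choose one complex structure $j$ and one base point which are generic for all of these forms.

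Let $\Sigma$ be the countable set of actions of orbit sets of the forms $\lambda_\tau$ with $\tau\in T$. Fix $b>0$ outside $\Sigma$, and a countable dense set $\mc{L}\subset(-\infty,b)\setminus\Sigma$. If $\mu$ is a constant multiple of one of these forms and $a<b$, define the {\em window homology\/}
\[
W(\mu,a)=H_*\big(ECC^b(Y,\mu)/ECC^a(Y,\mu)\big).
\]
This is a finite-dimensional vector space with an endomorphism $U$. For $(\tau,a)\in T\times\mc{L}$ we abbreviate $H(\tau,a)=W(\lambda_\tau,a)$.

\subsection{Maps between windows}

\begin{proposition}
\label{prop:windows}
For $\tau\ge\tau'$ in $T$ and $a\le a'$ in $\mc{L}$, there are linear maps $\Phi:H(\tau,a)\to H(\tau',a')$ with the following properties.
\begin{description}
\item{(Functoriality)} The composition of two of these maps is again one of these maps.
\item{(Triangularity)} Each map is induced by a chain map
\[
\phi:ECC^b(Y,\lambda_\tau)\to ECC^b(Y,\lambda_{\tau'})
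\]
which does not increase action. If $\alpha$ is a generator, and either $\tau=\tau'$ or $\alpha$ is disjoint from $\supp h$, then $\phi(\alpha)$ is $\alpha$ plus generators of strictly smaller action.
\item{(Ball)} If $c_{\op{Gr}}(M_{\tau h})>b-a$, then the image of $\Phi:H(\tau,a)\to H(0,a)$ lies in the kernel of $U$.
\end{description}
\end{proposition}

Theorem~\ref{thm:cob} gives functoriality only on the groups $ECH^L$, and this does not formally imply functoriality on windows. We overcome this by taking a disjoint union with $Y'$.

\begin{proof}
{\em Step 1. Windows as quotients of filtered ECH.\/} Given $(\mu,a)$, let
\[
\widehat{C}(\mu,a)=ECC^b\big(Y\sqcup Y',\;\mu\sqcup(b-a)\lambda'\big).
\]
Its generators have the form $\alpha\otimes\alpha'$. We call $\mc{A}_\mu(\alpha)$ the {\em $Y$-action\/} of such a generator. If $\alpha'\neq\emptyset$, then $\alpha'$ has action at least $b-a$, so the $Y$-action is less than $a$. Consequently the formulas
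\[
\pi(\alpha\otimes\emptyset)=\alpha,\qquad \pi(\alpha\otimes\alpha')=0\quad(\alpha'\neq\emptyset)
\]
define a chain map $\pi:\widehat{C}(\mu,a)\to ECC^b(Y,\mu)/ECC^a(Y,\mu)$. It commutes with the $U$ map of $Y$, and it kills all generators of $Y$-action less than $a$.

The induced map $\pi_*:H_*(\widehat{C}(\mu,a))\to W(\mu,a)$ is surjective. Indeed, suppose that $z\in ECC^b(Y,\mu)$ and $\partial z\in ECC^a(Y,\mu)$. By \eqref{eqn:killer},
\[
z\otimes\emptyset+\partial z\otimes w
\]
is a cycle in $\widehat{C}(\mu,a)$, and $\pi$ sends it to $z$.

{\em Step 2. Strict inequalities.\/} Suppose that $\mu_+=e^{f+s}\mu_-$ with $f\ge0$ and $s>0$, and that $a_+<a_-<b$. The regions between the corresponding graphs in the symplectizations of $Y$ and $Y'$ form an exact cobordism, which induces a map
\[
\widehat{\Phi}:H_*(\widehat{C}(\mu_+,a_+))\longrightarrow H_*(\widehat{C}(\mu_-,a_-)).
\]
Use the almost complex structure of Lemma~\ref{lem:J} on the $Y$ component, and let $\widehat{\phi}$ be a chain map given by the Holomorphic Curves property.

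A broken curve in a disjoint union gives a broken curve in each component. So $\widehat{\phi}$ does not increase the $Y$-action. In the $Y'$ component, a broken curve with no positive ends is empty. So
\[
\widehat{\phi}(\alpha\otimes\emptyset)=\phi(\alpha)\otimes\emptyset
\]
for a chain map $\phi:ECC^b(Y,\mu_+)\to ECC^b(Y,\mu_-)$. These two observations imply that $\pi\widehat{\phi}=\phi\pi$. Thus $\phi$ induces a map $\Phi:W(\mu_+,a_+)\to W(\mu_-,a_-)$ with
\begin{equation}
\label{eqn:descend}
\Phi\,\pi_*=\pi_*\,\widehat{\Phi}.
\end{equation}
Since $\pi_*$ is surjective, \eqref{eqn:descend} determines $\Phi$. Hence $\Phi$ is independent of the choice of $\widehat{\phi}$, and these maps respect composition.

By Lemma~\ref{lem:J}, the map $\phi$ does not increase action even when the action on its domain is measured with $e^f\mu_-$. If $\alpha$ is disjoint from $\supp f$, then $\phi(\alpha)$ is $\alpha$ plus generators of smaller $\mu_-$-action.

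{\em Step 3. Non-strict inequalities.\/} For $\epsilon>0$, replace the pair $(\lambda_\tau,a)$ by
\begin{equation}
\label{eqn:perturb}
\big(e^{\epsilon(\tau-a)}\lambda_\tau,\;a-\epsilon(\tau-a)\big).
\end{equation}
If $\tau\ge\tau'$, $a\le a'$ and $(\tau,a)\ne(\tau',a')$, then the two perturbed pairs satisfy the strict inequalities of Step 2 for small $\epsilon$. Since $a,a',b\notin\Sigma$, their window complexes are those of the unperturbed pairs when $\epsilon$ is small. We obtain a map $\Phi_\epsilon:H(\tau,a)\to H(\tau',a')$.

There are only finitely many linear maps between these two spaces, and only countably many pairs to consider. By a diagonal argument there is a sequence $\epsilon_n\to0$ along which every $\Phi_{\epsilon_n}$ is eventually constant. Define $\Phi$ to be this eventual value, and define $\Phi$ to be the identity when $(\tau,a)=(\tau',a')$. Functoriality and Triangularity now follow from Step 2, with $f=(\tau-\tau')h$.

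{\em Step 4. The Ball property.\/} By hypothesis $M_{\tau h}$ contains a symplectically embedded closed ellipsoid $E=E(\delta,\delta')$ with $b-a<\delta<\delta'$ and $\delta'/\delta$ irrational. Its boundary is nondegenerate, and all of its Reeb orbits have action at least $\delta$.

Let $(\mu_+,a_+)$ and $(\mu_-,a_-)$ be the perturbations \eqref{eqn:perturb} of $(\lambda_\tau,a)$ and $(\lambda,a)$. Choose a pair $(\mu_*,a_*)$ strictly between them, with $\mu_*$ a constant multiple of $\lambda$ close to $\mu_-$. If $\epsilon=\epsilon_n$ is small, then $b-\delta<a_-$, and $E$ lies strictly between the graphs of $\mu_*$ and $\mu_+$. Add to the Liouville form an exact form supported near $E$, so that it is standard on $E$.

Now cut the cobordism of Step 2 along $\partial E$ and along the level $(\mu_*,a_*)$. This factors $\widehat{\Phi}$ as $\Phi_2\Phi_1$. The upper piece, which induces $\Phi_1$, has negative boundary $Y\sqcup Y'\sqcup\partial E$. The lower piece, which induces $\Phi_2$, is the disjoint union of two trivial cobordisms and $E$. Write $U_Y$ and $U_E$ for the $U$ maps of $Y$ and $\partial E$. In the upper piece, $\partial E$ and both copies of $Y$ lie in one component. The $U$ Maps property therefore gives
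\[
U_Y\widehat{\Phi}=\Phi_2U_Y\Phi_1=\Phi_2\Phi_1U_Y=\Phi_2U_E\Phi_1.
\]

If $U_E(\alpha\otimes\alpha'\otimes\zeta)\neq0$, then $\zeta\neq\emptyset$. As the total action is less than $b$, the action of $\alpha$ is less than $b-\delta$. So every class in the image of $U_E$ is represented by a cycle of $Y$-action less than $b-\delta$. By the Holomorphic Curves property, $\Phi_2$ is induced by a chain map which does not increase the $Y$-action. Since $b-\delta<a_-$, we conclude that $\pi_*U_Y\widehat{\Phi}=0$. By \eqref{eqn:descend} this says that $U\Phi\pi_*=0$, and so $U\Phi=0$.
\end{proof}

\subsection{Where surjectivity can fail}

Now assume also that no Reeb orbit of $\lambda$ with action less than $b$ meets $\supp h$. Call a generator of $ECC^b(Y,\lambda_\tau)$ {\em old\/} if it is disjoint from $\supp h$, and {\em new\/} otherwise. For every $\tau$, the old generators are exactly the generators of $ECC^b(Y,\lambda)$, with the same actions. Write $\Phi^a_\tau$ for the map $H(\tau,a)\to H(0,a)$.

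\begin{lemma}
\label{lem:crossing}
Let $\tau\in T$, and let $a<a'$ be in $\mc{L}$. Suppose that $\lambda_\tau$ has no new generator with action in $[a,a')$. If $\Phi^{a'}_\tau$ is surjective, then so is $\Phi^a_\tau$.
\end{lemma}

\begin{proof}
For $t\in\{\tau,0\}$, let $S_t$ be the homology of $ECC^{a'}(Y,\lambda_t)/ECC^a(Y,\lambda_t)$. There is an exact sequence
\begin{equation}
\label{eqn:les}
S_t\longrightarrow H(t,a)\stackrel{q_t}{\longrightarrow}H(t,a')\longrightarrow S_t.
\end{equation}
Let $\phi$ be a chain map inducing $\Phi^a_\tau$ as in the Triangularity property. It maps the sequence \eqref{eqn:les} for $\tau$ to the sequence for $0$. All generators with action in $[a,a')$ are old, so $\phi$ induces an isomorphism $S_\tau\to S_0$.

Let $\phi':H(\tau,a')\to H(0,a')$ be the map induced by $\phi$, and let $I=\op{im}q_\tau$. Since $S_\tau\to S_0$ is injective,
\begin{equation}
\label{eqn:preimage}
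(\phi')^{-1}(\op{im}q_0)=I.
\end{equation}
We do not know that $\phi'=\Phi^{a'}_\tau$, but we can compare the ranks of these maps.

Let $Q_t:H(t,a)\to H(t,a')$ be the map from Proposition~\ref{prop:windows}. By Triangularity, $Q_t$ is $q_t$ precomposed with an automorphism induced by a filtered chain automorphism. Hence $\op{im}Q_\tau=I$ and $\ker Q_0=\ker q_0$. By Functoriality, $\Phi^{a'}_\tau Q_\tau=Q_0\Phi^a_\tau$. Therefore
\[
\dim\Phi^{a'}_\tau(I)=\op{rank}(Q_0\Phi^a_\tau)=\op{rank}(q_0\Phi^a_\tau)=\dim\phi'(I).
\]
By \eqref{eqn:preimage} we have $\ker\phi'\subset I$, so
\[
\op{rank}\phi'=\dim\phi'(I)+\op{codim}I\ge\op{rank}\Phi^{a'}_\tau.
\]
Thus $\phi'$ is surjective.

Finally, let $y\in H(0,a)$, and write $q_0y=\phi'x$. By \eqref{eqn:preimage}, $x=q_\tau\tilde{x}$ for some $\tilde{x}$. Then $y-\Phi^a_\tau\tilde{x}$ lies in $\ker q_0$, so it comes from $S_0$. Since $S_\tau\to S_0$ is surjective, it lies in the image of $\Phi^a_\tau$. Hence so does $y$.
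\end{proof}

\section{Proof of the grazing closing lemma}
\label{sec:grazing}

\begin{proposition}
\label{prop:nondeg}
In the situation of Theorem~\ref{thm:grazing}, assume in addition that $\lambda_\tau$ is nondegenerate for $\tau=0$ and for almost every $\tau\in[0,1]$. Suppose that
\[
\Gap^L(\lambda)<\eta<c_{\op{Gr}}(M_{h/2}).
\]
Then for some $\tau\in[1/2,1]$, there is a Reeb orbit $\gamma$ of $\lambda_\tau$ with action less than $L$ which meets $\supp h$ and satisfies $\int_\gamma h\lambda_\tau<2\eta$.
\end{proposition}

\begin{proof}
Let $T_+$ be a countable dense subset of $[1/2,1]$ consisting of parameters for which $\lambda_\tau$ is nondegenerate. Let $T=T_+\cup\{0\}$. Choose $\sigma$ with $U\sigma\ne0$, $c_\sigma(\lambda)<L$, and $c_\sigma(\lambda)-c_{U\sigma}(\lambda)<\eta$. Then choose $b$ and $\mc{L}$ as in \S\ref{sec:windows}, and $a_0\in\mc{L}$, so that
\[
a_0<c_{U\sigma}(\lambda)\le c_\sigma(\lambda)<b<L,\qquad b-a_0<\eta.
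\]

{\em Step 1. Surjectivity fails in the window $[a_0,b)$.\/} Represent $\sigma$ by a cycle $z\in ECC^b(Y,\lambda)$. The cycle $Uz$ represents $U\sigma$, so it is not homologous to a cycle in $ECC^{a_0}(Y,\lambda)$. Thus $U$ is nonzero on $H(0,a_0)$. For $\tau\in T_+$ we have $M_{\tau h}\supset M_{h/2}$. By the Ball property, $\Phi^{a_0}_\tau$ is not surjective.

{\em Step 2. The level at which it first fails.\/} For $\tau\in T_+$ define
\[
\beta(\tau)=\sup\{a\in\mc{L}\mid \Phi^a_\tau\text{ is not surjective}\}.
\]
By Step 1, $\beta(\tau)\ge a_0$. Also $\beta(\tau)<b$, because $H(0,a)=0$ for $a$ close to $b$. If $\tau\ge\tau'$, then $\Phi^a_\tau$ factors through $\Phi^a_{\tau'}$. So $\beta$ is nondecreasing.

We claim that $\beta(\tau)$ is the action of a new generator of $\lambda_\tau$. If not, then some interval around $\beta(\tau)$ contains no such action. Within this interval, choose $a\le\beta(\tau)<a'$ in $\mc{L}$ such that $\Phi^a_\tau$ is not surjective. The map $\Phi^{a'}_\tau$ is surjective by the definition of $\beta$. This contradicts Lemma~\ref{lem:crossing}.

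{\em Step 3. Differentiation.\/} Extend $\beta$ to a nondecreasing function $[1/2,1]\to[a_0,b]$. It is differentiable almost everywhere, and
\[
\int_{1/2}^1\beta'(\tau)\,d\tau\le b-a_0<\eta.
\]
So there is $\tau_*\in(1/2,1)$ such that $\lambda_{\tau_*}$ is nondegenerate, $\beta$ is differentiable at $\tau_*$, and $\beta'(\tau_*)<2\eta$.

Choose $\tau_n\in T_+\setminus\{\tau_*\}$ converging to $\tau_*$. By Step 2 there are new generators $\alpha_n$ of $\lambda_{\tau_n}$ with action $\beta(\tau_n)<b$. After passing to a subsequence, they converge to an orbit set $\alpha$ of $\lambda_{\tau_*}$ which meets $\supp h$. By nondegeneracy, $\alpha$ continues to a unique smooth family $\alpha(\tau)$ for $\tau$ near $\tau_*$, and $\alpha_n=\alpha(\tau_n)$ for large $n$. Thus $\beta(\tau)$ and $\mc{A}_{\lambda_\tau}(\alpha(\tau))$ agree at the points $\tau_n$. They therefore have the same value and the same derivative at $\tau_*$.

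Reeb orbits are critical points of the action functional, so only the variation of the contact form contributes to this derivative. We obtain
\[
\int_\alpha h\,\lambda_{\tau_*}=\beta'(\tau_*)<2\eta.
\]
Since $h\ge0$, any orbit $\gamma$ of $\alpha$ which meets $\supp h$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grazing}.]
Fix $\eta$ with $\Gap^L(\lambda)<\eta<c_{\op{Gr}}(M_{h/2})$. Choose nondegenerate forms $\lambda^{(n)}\to\lambda$ in $C^\infty$, with kernel $\xi$. By Lemma~\ref{lem:generic}, choose $h_n=e^{k_n}h\to h$ such that $e^{\tau h_n}\lambda^{(n)}$ is nondegenerate for almost every $\tau$. Note that $\supp h_n=\supp h$.

For large $n$, the hypotheses of Proposition~\ref{prop:nondeg} hold for $(\lambda^{(n)},h_n)$. The absence of orbits of action $\le L$ through $\supp h$ is an open condition, by compactness. The bound on the gap persists because each $c_\sigma$ is continuous. The bound on the Gromov width persists because an embedded closed ball is compact.

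The proposition gives parameters $\tau_n$ and orbits $\gamma_n$ of action less than $L$. A subsequence converges to a Reeb orbit $\gamma$ of some $\lambda_\tau$ with $\tau\in[1/2,1]$. This orbit has action $\le L$, meets $\supp h$, and satisfies $\int_\gamma h\lambda_\tau\le2\eta$. Now let $\eta$ decrease to $\Gap^L(\lambda)$ and pass to a subsequence once more.
\end{proof}

\section{Families of contact forms}
\label{sec:families}

\subsection{Closing with a free region}

Fix a nonempty open set $\mc{V}\subsetneq Y$. For a compact set $K\subset\mc{V}$, let $\mc{F}_K\subset\mc{F}$ be the closed subspace of functions supported in $K$. The compact sets in this section are nonempty, and $K\Subset K'$ means that $K\subset\op{int}(K')$.

\begin{definition}
For $B\ge0$, let $\mc{S}(K,B)\subset\mc{F}$ be the interior of the set of $u$ with the following property:
\begin{itemize}
\item For every $g\in\mc{F}_K$ with $|g|\le B$, the form $e^{u+g}\lambda_0$ has a Reeb orbit meeting $\mc{V}$.
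\end{itemize}
\end{definition}

It follows directly from the definition that if $K\subset K'$, then
\begin{equation}
\label{eqn:absorb}
u\in\mc{S}(K',B+1),\quad g\in\mc{F}_{K'},\quad |g|\le1\quad\Longrightarrow\quad u+g\in\mc{S}(K,B).
\end{equation}

\begin{proposition}
\label{prop:free}
Let $K\Subset K'\subset\mc{V}$ and $B\ge0$. For every $u\in\mc{F}$, there are arbitrarily small $f\in\mc{F}_{K'}$ with $u+f\in\mc{S}(K,B)$.
\end{proposition}

\begin{proof}
If $u\in\mc{S}(K,B)$, take $f=0$. Otherwise there are $u_n\to u$, and $g_n\in\mc{F}_K$ with $|g_n|\le B$, such that
\[
\mu_n=e^{u_n+g_n}\lambda_0
\]
has no Reeb orbit meeting $\mc{V}$. Choose compact sets with $K\Subset K_1\Subset K_2\Subset K'$. Choose $h\ge0$ supported in $\op{int}(K')$, as $C^\infty$-small as we like, and equal to a constant $t>0$ on a neighborhood of $K_2$.

We will apply Theorem~\ref{thm:grazing} to $\mu_n$ and $h$. The derivatives of $g_n$ are not controlled, so we check that the relevant bounds are uniform in $n$.

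First, outside $K$ the Reeb vector fields of the forms $e^{\tau h}\mu_n$ are bounded uniformly in $n$ and $\tau\in[0,1]$. So there is $v>0$ such that any orbit which meets both $K_1$ and $Y\setminus K_2$ spends time at least $v$ in $K_2$. The integral of $h$ over such an orbit is at least $tv$.

Second, since $Y$ is connected and $K\neq Y$, the function $h$ is positive somewhere outside $K$. So in the symplectization of $\lambda_0$, the open set
\[
\{(r,y)\mid y\notin K,\; u(y)<r<u(y)+h(y)/2\}
\]
contains a closed symplectic ball of some capacity $\delta>0$. For large $n$, this ball lies in the region $M_{h/2}$ associated with $\mu_n$.

Third, the functions $u_n+g_n$ are uniformly bounded. By Lemma~\ref{lem:gap}, there is $L$ with $\Gap^L(\mu_n)<\min(\delta,tv/2)$ for all $n$.

For large $n$, Theorem~\ref{thm:grazing} now gives $\tau_n\in[1/2,1]$ and a Reeb orbit $\gamma_n$ of $e^{\tau_nh}\mu_n$. This orbit has action $\le L$ and meets $\supp h$, and the integral of $h$ over it is less than $tv$. It is not contained in $K_2$. Indeed $h$ is constant near $K_2$, so otherwise $\gamma_n$ would be a reparametrized orbit of $\mu_n$ in $\mc{V}$. By the choice of $v$, it follows that $\gamma_n$ is disjoint from $K_1$. In particular it is a Reeb orbit of $e^{u_n+\tau_nh}\lambda_0$.

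Passing to a subsequence, we obtain $\tau\in[1/2,1]$ and a Reeb orbit of $e^{u+\tau h}\lambda_0$ which meets $\op{int}(K')$ and is disjoint from $K$. Let $\gamma$ be the underlying simple orbit. We can make $\gamma$ nondegenerate by adding an arbitrarily small function $f'\in\mc{F}_{K'}$ which vanishes to first order along $\gamma$. Put $f=\tau h+f'$.

By the implicit function theorem, every form close to $e^{u+f}\lambda_0$ has an orbit which meets $\mc{V}$ and is disjoint from $K$. Such an orbit is unaffected by any $g\in\mc{F}_K$. Hence $u+f\in\mc{S}(K,B)$.
\end{proof}

\subsection{Induction on dimension}

We use the inductive definition of dimension \cite{hw}. The empty set has dimension $-1$. A compact metrizable space has dimension $\le d$ if it has a countable base of open sets whose boundaries have dimension $\le d-1$. Simplices have finite dimension in this sense.

\begin{lemma}
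\label{lem:induction}
Let $P$ be a compact metrizable space, and let $A\subset P$ be closed and of finite dimension. Let $K\Subset K'\subset\mc{V}$, let $B\ge0$, and let $F\in C(P,\mc{F})$. Then the set of $G\in C(P,\mc{F}_{K'})$ with
\[
(F+G)(A)\subset\mc{S}(K,B)
\]
is open and dense.
\end{lemma}

\begin{proof}
Openness holds because $A$ is compact. Since $F$ is arbitrary, for density it suffices to find arbitrarily small such $G$. We use induction on $d=\dim A$, the case $d=-1$ being trivial.

Choose $K''$ with $K\Subset K''\Subset K'$. Choose a countable base of $A$ whose boundaries $A_i$ have dimension $\le d-1$. Apply the inductive hypothesis to each $A_i$, with the pair $K''\Subset K'$ and the bound $B+1$. By Baire's theorem, there is an arbitrarily small $G_1\in C(P,\mc{F}_{K'})$ such that $F_1=F+G_1$ maps every $A_i$ into $\mc{S}(K'',B+1)$.

The set
\[
A'=\{p\in A\mid F_1(p)\notin\mc{S}(K'',B+1)\}
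\]
is compact and misses every $A_i$. So it has a base of sets which are both open and closed in $A'$. For each $p\in A'$, Proposition~\ref{prop:free} gives an arbitrarily small $f\in\mc{F}_{K''}$ with $F_1(p)+f\in\mc{S}(K,B)$. The same $f$ works for all nearby $p$. We can therefore partition $A'$ into finitely many disjoint compact sets $A'_l$, with small functions $f_l\in\mc{F}_{K''}$ satisfying
\[
|f_l|\le1,\qquad F_1(A'_l)+f_l\subset\mc{S}(K,B).
\]

Choose continuous functions $\chi_l:P\to[0,1]$ with disjoint supports, such that $\chi_l=1$ on $A'_l$. Let $G_2(p)=\sum_l\chi_l(p)f_l$. Then $F_1+G_2$ maps $A'$ into $\mc{S}(K,B)$ by construction. It maps $A\setminus A'$ into $\mc{S}(K,B)$ by \eqref{eqn:absorb}. So $G=G_1+G_2$ is as required.
\end{proof}

\subsection{Proof of the parametric closing lemma}
\label{sec:proofmain}

For a nonempty open set $\mc{V}\subsetneq Y$, let $\mc{G}_{\mc{V}}\subset\mc{F}$ be the interior of the set of forms having a Reeb orbit which meets $\mc{V}$. It contains each of the sets $\mc{S}(K,B)$ associated with $\mc{V}$. Let $\mc{G}$ be the intersection of the sets $\mc{G}_{\mc{V}}$, where $\mc{V}$ runs over a countable base of $Y$ consisting of small balls. Then $\mc{G}$ is a $G_\delta$ set contained in $\mc{D}$.

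\begin{proof}[Proof of Theorem~\ref{thm:main}.]
We show that generically $F(P\setminus Q)\subset\mc{G}$. The maps agreeing with $F_0$ on $Q$ form a Baire space, and $P\setminus Q$ is a countable union of compact sets. So it suffices to prove the following: for each $\mc{V}$ and each compact $P'\subset P\setminus Q$, the open condition $F(P')\subset\mc{G}_{\mc{V}}$ is dense.

Given $F$, choose a partition of unity $\psi_0,\ldots,\psi_m$ on $P$ with small supports, and points $p_i\in\supp\psi_i$. Then $F$ is uniformly close to $\sum_i\psi_iF(p_i)$. This map is the composition of $\psi=(\psi_0,\ldots,\psi_m):P\to\Delta^m$ with an affine map from the simplex $\Delta^m$ to $\mc{F}$.

By Lemma~\ref{lem:induction}, a small perturbation of this affine map takes all of $\Delta^m$ into $\mc{G}_{\mc{V}}$. Composing it with $\psi$ gives a map $\widetilde{F}:P\to\mc{G}_{\mc{V}}$ close to $F$. Choose a continuous function $\chi:P\to[0,1]$ with $\chi=1$ on $P'$ and $\chi=0$ on $Q$. Then $F+\chi(\widetilde{F}-F)$ is the required approximation.
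\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homotopy}.]
Let $n\ge0$, and consider a map from the closed $n$-disk to $\mc{O}$ which sends the boundary into $\mc{D}$. By Theorem~\ref{thm:main}, there is an arbitrarily close map into $\mc{D}$ with the same boundary values. If it is close enough, then the linear homotopy between the two maps stays in $\mc{O}$. This is the compression criterion for a weak homotopy equivalence. For the last assertion take $\mc{O}=\mc{F}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constraints}.]
A level set of $\Theta$ is a Baire space, and $\mc{G}$ is a $G_\delta$ set. So it suffices to show that $\mc{G}$ is dense in each level set.

Given $u\in\mc{O}$, choose a small closed affine $k$-disk $P\subset\mc{O}$ centered at $u$, which $\Theta$ maps diffeomorphically onto a neighborhood of $\Theta(u)$. By the proof of Theorem~\ref{thm:main}, the inclusion of $P$ can be uniformly approximated by maps $F:P\to\mc{G}$. For a close enough approximation, $\Theta\circ F$ still has degree $\pm1$ over $\Theta(u)$. Hence some $F(p)\in\mc{G}$, close to $u$, lies in the same level set as $u$.
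\end{proof}

\end{document}
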